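\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{On local regularity for a surface growth model: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the higher integrability and $\varepsilon$-regularity theorem of Burczak, O\.za\'nski and Seregin for suitable weak solutions of the surface growth model. It uses no compactness argument and neither the Gehring nor the Campanato lemma, and it yields the explicit integrability exponent $4$.
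\end{abstract}

\section{Introduction}

This note concerns the surface growth model (SGM)
\begin{equation}\label{SGM}
v_t+v_{xxxx}=-\p_{xx}(v_x)^2,
\end{equation}
in which $v(x,t)$ is the height of a film grown by epitaxy. Global weak solutions were constructed by \cite{SW}. \cite{BR} pointed out a close analogy with the 3D Navier--Stokes equations, and \cite{OR} extended it to partial regularity. Our aim is to simplify the proof of the local regularity theorem of \cite{BOS}.

For $z=(x,t)$ we put $|z|:=\max\{|x|,|t|^{1/4}\}$, which satisfies the triangle inequality. The biparabolic cylinders are
\[
Q_r(z):=(x-r,x+r)\times(t-r^4,t],\qquad Q_r:=Q_r(0),\qquad Q:=Q_1 .
\]
The set $\{|z|<r\}$ has measure $4r^5$, so that
\begin{equation}\label{polar}
\int_{|z|<r}|z|^{-a}\dd z=\frac{20\,r^{5-a}}{5-a}\qquad\text{for } a<5 .
\end{equation}
On a cylinder $U$ we write $L_{2,\infty}(U)$ for the space of functions that are essentially bounded in time with values in $L_2$, and we set
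\[
E(f;U):=\|f\|_{L_{2,\infty}(U)}+\|f_{xx}\|_{L_2(U)} .
\]
Functions in $C_0^\infty(Q)$ vanish near $x=\pm1$ and near $t=-1$, but not necessarily at $t=0$. Constants $C$ are absolute, constants $C_M$ depend only on $M$, and both may change from one occurrence to the next.

\begin{definition}\label{def}
A function $v$ with $E(v;Q)<\infty$ is a \emph{suitable weak solution on $Q$} if it solves \eqref{SGM} in the sense of distributions in the interior of $Q$, and if the local energy inequality
\begin{equation}\label{LEI}
\begin{aligned}
\frac12\int_{-1}^1 v^2(t)\phi(t)&+\int_{-1}^t\int_{-1}^1v_{xx}^2\phi\\
&\le\int_{-1}^t\int_{-1}^1\Big(\frac12(\phi_t-\phi_{xxxx})v^2+2v_x^2\phi_{xx}-\frac53v_x^3\phi_x-v_x^2v\phi_{xx}\Big)
\end{aligned}
\end{equation}
holds for each nonnegative $\phi\in C_0^\infty(Q)$ and almost every $t\in(-1,0)$.
\end{definition}

\subsection{Scaling}

If $v$ is a suitable weak solution on $Q$ and $Q_r(z_0)\subset Q$, then
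\begin{equation}\label{scaling}
\tilde v(x,t):=v(x_0+rx,\,t_0+r^4t)
\end{equation}
is again a suitable weak solution on $Q$. The hypotheses below involve the scale-invariant quantity
\[
I(z_0,r):=\frac1{r^2}\int_{Q_r(z_0)}|v_x|^3=\int_Q|\tilde v_x|^3 .
\]

\subsection{Result}

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon_0>0$ such that every suitable weak solution $v$ on $Q$ has the following properties.

\noindent (i) (higher integrability) If $I(z,r)\le M$ for all $Q_r(z)\subset Q$, then
\begin{equation}\label{L4}
\|v_x\|_{L_4(Q_{1/2})}\le C_M\|v_x\|_{L_3(Q)}\le C_M\|v_x\|_{L_{10/3}(Q)}\le C_M E(v;Q).
\end{equation}
(ii) ($\varepsilon$-regularity) If $I(0,1)\le\varepsilon\le\varepsilon_0$, then
\begin{equation}\label{Linfty}
\|v_x\|_{L_\infty(Q_{3/4})}\le C\|v_x\|_{L_3(Q)} .
\end{equation}
Moreover, after $v_x$ is redefined on a null set,
\begin{equation}\label{holder}
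|v_x(x,t)-v_x(y,s)|\le\frac{C\varepsilon^{1/3}}{1-\gamma}\big(|x-y|+|t-s|^{1/4}\big)^\gamma
\end{equation}
for all $\gamma\in(0,1)$ and all $(x,t),(y,s)\in Q_{1/2}$.
\end{theorem}

We comment on the relation to earlier work.
\begin{itemize}
\item Theorem \ref{main} contains the main theorem of \cite{BOS}. There the exponent in (i) is $(10+\delta_0)/3$ for some $\delta_0(M)>0$, and the threshold in (ii) depends on $\gamma$. Here $\delta_0=2$ for every $M$, and one threshold serves for all $\gamma$.

\item \cite{OR} deduced H\"older continuity of $v$ from smallness of $I$ by the blow-up method of \cite{Lin} and \cite{LS}. To reach $v_x$, \cite{BOS} blow up around affine functions. This requires an energy inequality for a perturbed equation, the Aubin--Lions lemma, estimates for a linear equation with a third-order term, an iteration for the mean and the oscillation of $v_x$, and the Campanato lemma. The later results of \cite{WHWZ} and \cite{CLW} for more general equations also rest on compactness. We replace this scheme by one recursive inequality, \eqref{recursion}, for the averages of $|v_x|^3$. It shows that $v_x$ is bounded, and \eqref{holder} then follows from a kernel estimate.

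\item \cite{BOS} prove (i) with the Gehring lemma. We observe instead that the energy bound at all scales puts $v(\cdot,t)$ in BMO, uniformly in $t$. The interpolation that gives the exponent $10/3$ then gives $4$.

\item Several ingredients are borrowed, although all are proved below. Section \ref{sec:cacc} follows the parabolic Poincar\'e inequality of \cite{OR}. The resulting Caccioppoli and reverse H\"older inequalities are versions of those in \cite{BOS}, where the latter serves only for (i). \cite{Oz} represented $v_x$ through the biharmonic heat kernel to prove a Serrin-type criterion, and \cite{OL} used potentials to pass from Morrey bounds to boundedness for the Navier--Stokes equations. Induction on scales goes back to \cite{CKN}. As \cite{OR} remark, their choice of test functions is not available for the SGM, because the biharmonic heat kernel changes sign. We use the kernel only in the equation, never in \eqref{LEI}, so its sign does not matter.
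\end{itemize}

Apart from elementary facts about distributions and convolutions, the only result we quote is the Hardy--Littlewood maximal theorem in $L_2(\RR)$.

\section{Auxiliary tools}

The two lemmas of this section do not involve the SGM. We fix once and for all a nonnegative $\psi\in C_0^\infty(-1,1)$ with $\int\psi=1$.

\subsection{The linear equation}

The operator $L:=\p_t+\p_x^4$ has the fundamental solution
\[
\Gamma(x,t):=\frac1{2\pi}\int_\RR e^{ix\xi-t\xi^4}\dd\xi\quad\text{for }t>0,\qquad \Gamma(x,t):=0\quad\text{for }t\le0 .
\]
For $t>0$ we have $\Gamma(x,t)=t^{-1/4}\Gamma(xt^{-1/4},1)$, and $\Gamma(\cdot,1)$ is a Schwartz function. Hence $\Gamma$ is smooth on $\RR^2\setminus\{0\}$, and by homogeneity the kernel $K:=\Gamma_{xxx}$ satisfies
\begin{equation}\label{K}
|K(z)|\le C|z|^{-4},\qquad |K_x(z)|\le C|z|^{-5},\qquad |K_t(z)|\le C|z|^{-8}.
\end{equation}
In particular $K$ is locally integrable, by \eqref{polar}. Also, for $z,z'\ne0$ and $\gamma\in(0,1)$,
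\begin{equation}\label{Kdiff}
|K(z)-K(z')|\le C|z-z'|^\gamma\big(|z|^{-4-\gamma}+|z'|^{-4-\gamma}\big).
\end{equation}
To see this, let $d:=|z-z'|$. If $d\le|z|/2$, the mean value theorem bounds the left-hand side by $C(d|z|^{-5}+d^4|z|^{-8})\le Cd^\gamma|z|^{-4-\gamma}$. Otherwise $|z|,|z'|\le3d$, and the first bound in \eqref{K} suffices.

\begin{lemma}[Representation]\label{lem:linear}
Let $w,f\in L_1(Q)$, extended by zero, satisfy $Lw=-f_{xxx}$ in the interior of $Q$. Then $h:=w+K*f$ agrees almost everywhere in $Q_{7/8}$ with a smooth function, and
\[
|h|+|h_x|+|h_t|\le C\big(\|w\|_{L_1(Q)}+\|f\|_{L_1(Q)}\big)\qquad\text{in }Q_{7/8}.
\]
\end{lemma}

\begin{proof}
Since $K$ is locally integrable, $\|h\|_{L_1(Q)}\le\|w\|_{L_1(Q)}+C\|f\|_{L_1(Q)}$. Since $L(K*f)=f_{xxx}$, we have $Lh=0$ in the interior of $Q$. Take $\eta\in C_0^\infty(Q)$ with $\eta=1$ on $Q_{15/16}$. By the Leibniz rule,
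\[
L(\eta h)=\sum_{j=0}^3\p_x^j(b_jh)\quad\text{in }\{t<0\},\qquad
(b_0,b_1,b_2,b_3):=(\eta_t-\eta_{xxxx},\,4\eta_{xxx},\,-6\eta_{xx},\,4\eta_x).
\]
If $\eta h$ and $b_jh$ are extended by zero outside $Q$, the two sides differ by a distribution with compact support in $\{t=0\}$. Its convolution with $\Gamma$ vanishes in $\{t<0\}$. As the $b_j$ vanish on $Q_{15/16}$, convolving with $\Gamma$ gives
\[
h(z)=\sum_{j=0}^3\int_{Q\setminus Q_{15/16}}\p_x^j\Gamma(z-\zeta)\,b_j(\zeta)h(\zeta)\dd\zeta\qquad\text{for a.e. }z\in Q_{7/8}.
\]
In these integrals $1/16\le|z-\zeta|\le2$. Each derivative of $\Gamma$ is bounded on that set, and the claim follows.
\end{proof}

\subsection{Multiplicative inequality}

The next lemma is a Gagliardo--Nirenberg inequality. For $\kappa=1$ it is the variant with a BMO term, see \cite{Str}. The method of proof is that of \cite{Hed}; compare \cite{MS} and \cite{VS}.

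\begin{lemma}\label{lem:mult}
Let $J=(-1,1)$ or $J=(-\frac12,\frac12)$, and let $(\kappa,p)=(0,\frac{10}3)$ or $(\kappa,p)=(1,4)$. Suppose that $f\in W^2_2(J)$ and $A>0$ satisfy
\begin{equation}\label{osc}
\inf_{c\in\RR}\int_{J'}|f-c|^2\le A^2|J'|^\kappa\qquad\text{for all intervals }J'\subset J\text{ with }|J'|\le\tfrac12 .
\end{equation}
Then
\[
\int_J|f'|^p\le CA^{p-2}\Big(A^2+\int_J|f''|^2\Big).
\]
\end{lemma}

\begin{proof}
Dividing $f$ by $A$, we may assume that $A=1$. Let $g(x):=\sup\fint_{J'}|f''|$, the supremum being over the intervals with $x\in J'\subset J$. The maximal theorem \citep[Chapter I, Theorem 1]{Stein} gives $\|g\|_{L_2(J)}\le C\|f''\|_{L_2(J)}$.

Given $x\in J$ and $0<r\le\frac12$, choose such an interval $J'$ of length $r$. Let $\psi_{J'}$ be $\psi$ transplanted affinely to $J'$ and normalised to have integral one, so that $\|\psi_{J'}'\|_{L_2}=Cr^{-3/2}$. For every constant $c$,
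\[
f'(x)=\int_{J'}\big(f'(x)-f'(y)\big)\psi_{J'}(y)\dd y-\int_{J'}(f-c)\,\psi_{J'}' .
\]
The first integral is at most $\int_{J'}|f''|$ in modulus. Using \eqref{osc} for the second, we get
\[
|f'(x)|\le r\,g(x)+Cr^{-(3-\kappa)/2}.
\]
At points where $g(x)<\infty$ we take $r:=\frac12(1+g(x))^{-2/(5-\kappa)}$. Since $p=2(5-\kappa)/(3-\kappa)$, this gives $|f'|^p\le C(1+g)^2$ almost everywhere, and it remains to integrate over $J$.
\end{proof}

For a function $f(x,t)$ on $U=Q$ or $U=Q_{1/2}$, condition \eqref{osc} holds at almost every time with $\kappa=0$ and $A=E(f;U)$. Integration in time therefore yields
\begin{equation}\label{103}
\|f_x\|_{L_{10/3}(U)}\le CE(f;U).
\end{equation}
From now on $v$ is a suitable weak solution on $Q$, and
\[
N:=\|v_x\|_{L_3(Q)}=I(0,1)^{1/3},
\]
which is finite by \eqref{103}.

\section{Caccioppoli inequality}\label{sec:cacc}

The local energy inequality is used only in the following proposition.

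\begin{proposition}[Caccioppoli inequality]\label{prop:cacc}
If $Q_r(z_0)\subset Q$ and $I(z_0,r)\le M$, then there is $c\in\RR$ such that
\begin{equation}\label{cacc}
E\big(v-c;Q_{r/2}(z_0)\big)\le C_M\,r^{1/2}I(z_0,r)^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{scaling} we may assume that $Q_r(z_0)=Q$, so that $N^3\le M$. For smooth $\phi$ vanishing near $x=\pm1$, the equation gives
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int_{-1}^1v\phi=\int_{-1}^1\big(v(\phi_t-\phi_{xxxx})-v_x^2\phi_{xx}\big)
\end{equation}
in the sense of distributions on $(-1,0)$. Thus the weighted mean $m(t):=\int v(x,t)\psi(x)\dd x$ satisfies $m'=\int(v_x\psi'''-v_x^2\psi'')$. With $c:=\int_{-1}^0m$ it follows that
\[
|m(t)-c|\le\|m'\|_{L_1(-1,0)}\le C(N+N^2)\le C_MN\qquad\text{for a.e. }t .
\]
Since also $|v(x,t)-m(t)|\le\int_{-1}^1|v_x(y,t)|\dd y$, we obtain
\begin{equation}\label{poincare}
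\|v-c\|_{L_3(Q)}\le C_MN .
\end{equation}

Next, \eqref{LEI} holds with $v-c$ in place of $v$. Indeed, integrate \eqref{weak} over $(-1,t)$, multiply by $-c$, and add the result to \eqref{LEI}, together with the identity
\[
\frac{c^2}2\int_{-1}^1\phi(t)=\frac{c^2}2\int_{-1}^t\int_{-1}^1(\phi_t-\phi_{xxxx}).
\]
We now choose $\phi$ equal to $1$ on $Q_{1/2}$. By H\"older's inequality and \eqref{poincare},
\[
E(v-c;Q_{1/2})^2\le C\int_Q\big(|v-c|^2+v_x^2+|v_x|^3+v_x^2|v-c|\big)\le C_M(N^2+N^3)\le C_MN^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:RH}
If $Q_r(z_0)\subset Q$ and $I(z_0,r)\le1$, then
\begin{equation}\label{RH}
\Big(\fint_{Q_{r/2}(z_0)}|v_x|^3\Big)^{1/3}\le\frac12\Big(\fint_{Q_r(z_0)}|v_x|^3\Big)^{1/3}+C\fint_{Q_r(z_0)}|v_x| .
\end{equation}
\end{corollary}

\begin{proof}
The rescaling \eqref{scaling} multiplies all three terms by $r$, so we may again assume that $Q_r(z_0)=Q$. From \eqref{103} and \eqref{cacc} we get the reverse H\"older inequality $\|v_x\|_{L_{10/3}(Q_{1/2})}\le CN$. Since $\frac13=\frac{20}{21}\cdot\frac3{10}+\frac1{21}$, H\"older's inequality gives
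\[
\|v_x\|_{L_3(Q_{1/2})}\le CN^{20/21}\|v_x\|_{L_1(Q)}^{1/21},
\]
and \eqref{RH} follows by Young's inequality.
\end{proof}

\section{Higher integrability}

We turn to Theorem \ref{main} (i). Let $J'\subset(-\frac12,\frac12)$ be an interval with centre $x_0$ and length $r\le\frac12$. For each $t_0\in[-\frac1{16},0]$ the cylinder $Q_r(x_0,t_0)$ lies in $Q$, and finitely many of the cylinders $Q_{r/2}(x_0,t_0)$ cover the interior of $J'\times(-\frac1{16},0)$. Hence \eqref{cacc} gives
\[
\inf_{c\in\RR}\int_{J'}|v(x,t)-c|^2\dd x\le C_M|J'|\qquad\text{for a.e. }t\in(-\tfrac1{16},0).
\]
One null set of times serves for all $J'$ with rational endpoints, and then by continuity for all $J'$. So for almost every $t$ the function $v(\cdot,t)$ satisfies \eqref{osc} on $(-\frac12,\frac12)$ with $\kappa=1$ and $A=C_M$. We apply Lemma \ref{lem:mult}, integrate in time, and use \eqref{cacc} on $Q$:
\begin{equation}\label{L4M}
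\int_{Q_{1/2}}v_x^4\le C_M\Big(1+\int_{Q_{1/2}}v_{xx}^2\Big)\le C_M .
\end{equation}

It remains to make this bound linear in $N$. For this we use part (ii), whose proof does not depend on the present section. If $N^3>\varepsilon_0$, then \eqref{L4M} gives $\|v_x\|_{L_4(Q_{1/2})}\le C_M\varepsilon_0^{-1/3}N$. If $N^3\le\varepsilon_0$, then \eqref{Linfty} gives $\|v_x\|_{L_4(Q_{1/2})}\le CN$. This proves the first inequality in \eqref{L4}. The other two are H\"older's inequality and \eqref{103}.\qed

\section{$\varepsilon$-regularity}

Finally we prove Theorem \ref{main} (ii). We will choose $\varepsilon_0\le1$, so we assume that $N\le1$. Let $w:=v_x$ on $Q$ and $w:=0$ elsewhere. Differentiating \eqref{SGM} gives $Lw=-(w^2)_{xxx}$ in the interior of $Q$. By Lemma \ref{lem:linear},
\begin{equation}\label{repr}
w=h-K*w^2\quad\text{a.e. in }Q_{7/8},\qquad\text{where}\quad |h|+|h_x|+|h_t|\le CN .
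\end{equation}

\subsection{Boundedness}

Fix $z_0\in Q_{3/4}$. For integers $k\ge-1$ let
\[
r_k:=2^{-k},\qquad P_k:=Q_{r_k}(z_0),\qquad a_k:=\Big(\fint_{P_k}|w|^3\Big)^{1/3}.
\]
For $k\le3$ we have $a_k\le32N$, and for $k\ge3$ we have $P_k\subset Q_{7/8}$.

\begin{lemma}\label{lem:recursion}
There is an absolute constant $C_0\ge8$ such that, if $k\ge3$ and $a_k\le1$, then
\begin{equation}\label{recursion}
a_{k+1}\le\frac12a_k+C_0N+C_0\max_{-1\le j\le k}a_j^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{Kavg}
\fint_{P_k}|K(z-\zeta)|\dd z\le C\sum_{j=-1}^kr_j^{-4}\,\mathbf 1_{P_j}(\zeta)\qquad\text{for }\zeta\in Q .
\end{equation}
If $\zeta$ is later in time than $z_0$, the left-hand side vanishes. Otherwise $\zeta\in P_{-1}$, and we let $j\le k$ be the largest index with $\zeta\in P_j$. If $j\le k-2$, then $|z-\zeta|\ge r_{j+1}-r_k\ge r_j/4$ for $z\in P_k$, so the integrand is at most $Cr_j^{-4}$ by \eqref{K}. If $j\ge k-1$, then $|z-\zeta|<3r_k$ for $z\in P_k$, so the average is at most $Cr_k^{-4}\le Cr_j^{-4}$ by \eqref{K} and \eqref{polar}. This proves \eqref{Kavg}.

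Averaging \eqref{repr} over $P_k$ and using Fubini's theorem, \eqref{Kavg} and $|P_j|=2r_j^5$, we find
\[
\fint_{P_k}|w|\le CN+C\sum_{j=-1}^kr_j\fint_{P_j}w^2\le CN+C\max_{-1\le j\le k}a_j^2 ,
\]
because $\sum_jr_j\le4$. Since $I(z_0,r_k)=2r_k^3a_k^3\le1$, we may insert this into \eqref{RH}, which gives \eqref{recursion}.
\end{proof}

Now set $\varepsilon_0:=(4C_0)^{-6}$ and suppose that $N^3\le\varepsilon_0$, that is, $(4C_0)^2N\le1$. We claim that
\begin{equation}\label{claim}
a_k\le4C_0N\qquad\text{for all }k\ge-1 .
\end{equation}
For $k\le3$ this holds because $C_0\ge8$. If it holds up to some $k\ge3$, then $a_k\le1$, and \eqref{recursion} gives
\[
a_{k+1}\le2C_0N+C_0N+C_0(4C_0)^2N^2\le4C_0N .
\]
So \eqref{claim} follows by induction. As a function of $z_0$, the quantity $a_k^3$ is the convolution of $|w|^3$ with an approximate identity, and hence converges to $|w|^3$ in $L_1$ as $k\to\infty$. Therefore $|w|\le4C_0N$ almost everywhere in $Q_{3/4}$, which is \eqref{Linfty}.

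\subsection{H\"older continuity}

Let $\gamma\in(0,1)$ and $z\in Q_{1/2}$. For $\zeta\in Q_{3/4}$ we use \eqref{Linfty}, and for $\zeta\in Q\setminus Q_{3/4}$ we use $|z-\zeta|\ge1/4$. With \eqref{polar} this gives
\[
\int_Q\frac{w^2(\zeta)}{|z-\zeta|^{4+\gamma}}\dd\zeta\le CN^2\int_{|\zeta|<2}\frac{\mathrm d\zeta}{|\zeta|^{4+\gamma}}+4^5\int_Qw^2\le\frac{CN^2}{1-\gamma}.
\]
In particular the integral $K*w^2$ converges absolutely at every point of $Q_{1/2}$, and we take $h-K*w^2$ as the representative of $v_x$ there. For $z,z'\in Q_{1/2}$ we have $|z-z'|\le1$, so \eqref{repr} and \eqref{Kdiff} yield
\[
|v_x(z)-v_x(z')|\le CN|z-z'|+\frac{CN^2}{1-\gamma}|z-z'|^\gamma\le\frac{CN}{1-\gamma}|z-z'|^\gamma .
\]
Since $N\le\varepsilon^{1/3}$, this proves \eqref{holder} and completes the proof of Theorem \ref{main}.\qed

\end{document}
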